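\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\vll}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\mb}{\mathbf}

\begin{document}

\title{No origin-symmetric solid packs much worse than the 3-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ulam's packing conjecture asserts that every convex solid can fill at least the
fraction $\pi/\sqrt{18}=0.7404\ldots$ of space that balls fill. We prove that
every origin-symmetric convex solid, however aspherical, has a lattice packing
that achieves more than nine tenths of this value. Combined with the recent proof
of Reinhardt's conjecture, our estimates give a packing fraction above $0.676$ for
origin-symmetric solids and above $0.401$ for arbitrary convex solids. The best
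bounds previously known were $0.5475\ldots$ and $0.2886\ldots$. The conjecture
itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

According to Gardner \cite{Gardner}, Ulam believed that the ball is the convex
solid whose congruent copies pack least efficiently. By Hales's theorem
\cite{Hales}, this means that every convex solid should be able to fill a
fraction $\pi/\sqrt{18}=0.7404\ldots$ of space. Kallus proved this for
origin-symmetric solids that are sufficiently close to the ball \cite{Kallus14}.
Without assuming symmetry, he proved it along the initial part of each Minkowski
segment issuing from the ball \cite{Kallus15}. These theorems are perturbative.
They leave open the possibility that some quite different solid packs far worse
than the ball.

In the plane the corresponding question for origin-symmetric domains is well
understood. Let $\varphi_2$ be the lowest optimal lattice packing fraction of such
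a domain. Reinhardt's smoothed octagon \cite{Reinhardt} shows that
$\varphi_2\le0.902414\ldots$, and Tammela proved that $\varphi_2>0.8926$
\cite{Tammela}. A computer-assisted proof that the smoothed octagon attains
$\varphi_2$ has just been given by Xue \cite{Xue}, who also reports independent
proofs by Vu-Le and by Schmutz.

In space the known estimates are much further from the conjecture. For
origin-symmetric solids Smith obtained the lower bound $0.46421\ldots$
\cite{Smith99} and then $0.53835\ldots$ \cite{Smith05}, which Aliev raised to
$0.54755\ldots$ \cite{Aliev}. For arbitrary convex solids, the best bound we know
of is $\sqrt3/6=0.2886\ldots$, a consequence of the planar work of G.~Kuperberg
and W.~Kuperberg \cite{KK}. In their survey, Bezdek and Kuperberg point to the lack
of any good bound in this case \cite[Section 8]{BK}.

We show that every origin-symmetric solid has a lattice packing that fills at least
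$\frac34\varphi_2$ of space, and that every convex solid has a packing that fills
at least $\frac49\varphi_2$. With Tammela's estimate these numbers exceed $0.669$
and $0.396$. With the exact value of $\varphi_2$ they exceed $0.676$ and $0.401$,
and the first of them removes two thirds of the gap between Aliev's bound and the
ball. We do not prove Ulam's conjecture, even for origin-symmetric solids.

Our lattices are built in layers, as Smith's are. His estimate holds for layers in
any direction, and it is weakest when the solid tapers like a cone in that
direction. The new step is to show that a solid cannot taper badly in all
directions at once. As in \cite{Kallus14}, we average over orientations, but the
averages we use are valid at any distance from the ball.

Section 2 collects the facts we need about convex bodies and their sections.
Section 3 describes two layered constructions. We treat origin-symmetric solids in
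Section 4 and arbitrary solids in Section 5. All the numerical estimates can be
checked by hand.

\section{Convex Bodies and Their Sections}

A \textit{solid} is a compact convex subset of $\mathbb R^3$ with nonempty
interior, and a \textit{domain} is such a subset of the plane. We write $B^3$ for
the unit ball, $\sigma$ for the rotation-invariant probability measure on $S^2$,
and $h_K$ for the support function of $K$. Let $\varphi(K)$ be the optimal packing
fraction of congruent copies of $K$, and let $\varphi_L(K)$ be that of lattice
translates. The latter is invariant under affine maps.

A lattice $\Lambda$, of determinant $d(\Lambda)$, is \textit{admissible} for an
origin-symmetric body $K\subset\mathbb R^n$ if no nonzero point of $\Lambda$ is
interior to $K$. The translates of $K$ by $2\Lambda$ then form a packing that fills
the fraction $2^{-n}\vll K/d(\Lambda)$. For any solid $K$, the translates of $K$ by
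$\Lambda$ form a packing exactly when $\Lambda$ is admissible for $K-K$. Hence
\begin{equation}\label{diff}
\varphi_L(K)=\frac{8\vll K}{\vll(K-K)}\,\varphi_L(K-K).
\end{equation}
By the definition of $\varphi_2$, and because a lattice may be dilated, an
origin-symmetric domain $C$ has an admissible lattice of any prescribed determinant
that is at least $\area C/(4\varphi_2)$. Our proofs use only this fact and the
inequality $\varphi_2<0.9025$.

For $\mb u\in S^2$, the \textit{section function} of a solid $K$ is
\[A_{\mb u}(t)=\area\{\mb x\in K:\langle\mb x,\mb u\rangle=t\}.\]
Call a function \textit{root-concave} if it vanishes outside a compact interval,
its support, on which its square root is continuous and concave. By Brunn's theorem
every section function is root-concave \cite{Schneider}. If $K=-K$, then
$A_{\mb u}$ is also even, and so it is non-increasing on $[0,\infty)$.

We use two classical inequalities. Busemann's inequality \cite{Busemann} states that
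an origin-symmetric solid satisfies
\begin{equation}\label{busemann}
\int_{S^2}A_{\mb u}(0)^3\,d\sigma(\mb u)\le\pi^3\Big(\frac{\vll K}{\vll B^3}\Big)^2.
\end{equation}
Berwald's inequality \cite{Berwald}, applied to $\sqrt A$ with the exponents $2$ and
$4$, states that a root-concave function $A$ with support of length $w$ satisfies
\begin{equation}\label{berwald}
w\int A^2\le\frac95\Big(\int A\Big)^2.
\end{equation}

The following consequence of Archimedes' theorem on spherical zones is special to
three dimensions. It says that near the origin the average section function of a
solid differs from that of a ball only by a constant.

\begin{lem}\label{archimedes}
If $aB^3\subseteq K$, then for $0\le t\le a$,
\[\int_{S^2}\big(A_{\mb u}(0)-A_{\mb u}(t)\big)\,d\sigma(\mb u)=\pi t^2.\]
\end{lem}

\begin{proof}
For fixed $\mb x\ne0$, the number $\langle\mb x,\mb u\rangle$ is uniformly
distributed on $[-\|\mb x\|,\|\mb x\|]$. By Fubini's theorem,
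\[\int_{S^2}A_{\mb u}(t)\,d\sigma(\mb u)=\int_{K\setminus tB^3}\frac{d\mb x}{2\|\mb x\|}\]
for almost every $t\ge0$. Both sides are continuous on $[0,a]$, since this interval
lies in the support of every $A_{\mb u}$. The required difference is therefore
$\int_{tB^3}d\mb x/(2\|\mb x\|)=\pi t^2$.
\end{proof}

\section{Layered Packings}

Both constructions in this section rest on the observation that a planar set cannot
cover the plane by lattice translates if its area is less than the determinant of
the lattice. The first is a slight variant of the construction of Smith
\cite{Smith05}. For the rest of the article we fix
\[s=0.524.\]

\begin{lem}\label{layer}
Let $K$ be an origin-symmetric solid. If $h>0$ and
$A_{\mb u}(h)\le s^2A_{\mb u}(0)$, then
\[\varphi_L(K)\ge\varphi_2\,\frac{\vll K}{2hA_{\mb u}(0)}.\]
\end{lem}

\begin{proof}
Write $A=A_{\mb u}$. Let $\Lambda'\subset\mb u^\perp$ be admissible for
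$K\cap\mb u^\perp$, with $d(\Lambda')=A(0)/(4\varphi_2)>0.277A(0)$. By
root-concavity, $A(2h)\le(2s-1)^2A(0)$. For the same reason, and since $s<2/3$, the
planes at height $3h$ or more miss $K$. Note that
\[A(h)+A(2h)\le0.27688\,A(0)<d(\Lambda').\]
Let $S_j=\{\mb z\in\mb u^\perp:\mb z+jh\mb u\in K\}$. Doubling preserves the
invariant measure on the torus $\mb u^\perp/\Lambda'$, so there is a point $\mb z$
with $\mb z\notin S_1+\Lambda'$ and $2\mb z\notin S_2+\Lambda'$. Since $K=-K$, the
lattice $\Lambda'+\mathbb Z(\mb z+h\mb u)$ is admissible for $K$. Its determinant is
$hA(0)/(4\varphi_2)$.
\end{proof}

For a solid that is not symmetric we alternate layers of $K$ and of $-K$, in analogy
with the planar double lattices of \cite{KK}. Given a root-concave function $A$ with
support of length $w$, put
\begin{equation}\label{defs}
V=\int A,\qquad \bar A=\frac1V\int A^2,\qquad h=\max(h_0,w/2),
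\end{equation}
where $h_0$ is the length of the interval on which $A>\frac9{13}\bar A$.

\begin{lem}\label{double}
Let $K$ be any solid, let $\mb u\in S^2$, and apply \eqref{defs} to $A=A_{\mb u}$.
There is a packing by translates of $K$ and $-K$ that fills the fraction
$2\varphi_2V/(5\bar Ah)$ of space.
\end{lem}

\begin{proof}
Let $D=K-K$ and $C=D\cap\mb u^\perp$. We first bound the area of $C$ by the method
of Rogers and Shephard \cite{RS}. If $\mb z=\lambda(\mb x-\mb y)$, where
$\mb x,\mb y\in K$ and $0\le\lambda\le1$, then $K\cap(K+\mb z)$ contains
$(1-\lambda)K+\lambda\mb x$. Therefore
\[\int A^2=\int_{\mb u^\perp}\vll\big(K\cap(K+\mb z)\big)\,d\mb z
\ge V\area C\int_0^12\lambda(1-\lambda)^3\,d\lambda=\frac{V\area C}{10}.\]
Thus $\area C\le10\bar A$, and $C$ has an admissible lattice
$\Lambda'\subset\mb u^\perp$ with $d(\Lambda')=5\bar A/(2\varphi_2)$. Note that
$d(\frac12\Lambda')>\frac9{13}\bar A$.

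Translate $K$ so that the support of $A$ is $[0,w]$. Choose an interval
$[t_-,t_+]\subseteq[0,w]$ of length $h$ that contains $\{A>\frac9{13}\bar A\}$. At
each of the heights $t_\pm$, either the plane misses the interior of $K$, or the
section has area less than $d(\frac12\Lambda')$. Hence there are points $\mb p_\pm$
at heights $t_\pm$ such that $\mb p_\pm+\frac12\Lambda'$ misses the interior of $K$.

Let $\Lambda=\Lambda'+2\mathbb Z(\mb p_+-\mb p_-)$. Since $2h\ge w$, this lattice is
admissible for $D$. The set $\mb p_++\frac12\Lambda$ consists of the two layers
$\mb p_\pm+\frac12\Lambda'$ and of layers at heights outside $(0,w)$, so it misses
the interior of $K$. Now $K$ and $2\mb p-K$ overlap only if $\mb p$ is interior to
$K$. It follows that the solids $K+\mb l$ and $2\mb p_+-K+\mb l$, for
$\mb l\in\Lambda$, form a packing. It fills the fraction
$2V/d(\Lambda)=V/(h\,d(\Lambda'))$.
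\end{proof}

\section{The Origin-Symmetric Case}

We want a direction in which Lemma \ref{layer} applies with
$\vll K=\frac32hA_{\mb u}(0)$. The idea is to put $K$ in isotropic position, so that
all its section functions have the same second moment. If no direction works, this
constraint forces $K$ to contain a large ball, and Lemma \ref{archimedes} becomes
available. We then exhibit a functional that is positive on the section function of
every direction that fails, and whose average over the sphere cannot be positive.

A \textit{profile} is a non-increasing root-concave function $f$ on $[0,\infty)$
such that
\[\int_0^\infty f(t)\,dt=\frac23,\qquad\int_0^\infty t^2f(t)\,dt=\frac2{15}.\]
The profile of the ball is $1-t^2$ on $[0,1]$. In this section we write $x=f(0)$ and
$h=8/(9x)$, and we call $f$ \textit{bad} if $f(h)>s^2x$. Fix $a=0.82$ and define
\[G(f)=\big[f(a)-x+a^2\big]
+0.6\Big[\int_a^\infty f+ax-\frac23-\frac{a^3}3\Big]+0.43\big[x^3-1\big].\]
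Each bracket vanishes for the ball. Collecting terms, we have
\begin{equation}\label{GQ}
\begin{aligned}
G(f)&=f(a)+0.6\int_a^\infty f-Q(x),\\
Q(x)&=0.2678736+0.508x-0.43x^3.
\end{aligned}
\end{equation}

\begin{lem}\label{moment}
Suppose that $\sqrt q$ is concave on $[0,1]$, that $q(0)=1$, and that
$\int_0^1q\le3/4$. Then
\[\int_0^1(z^2-0.426)\,q(z)\,dz\le-0.1086.\]
\end{lem}

\begin{proof}
Since $\sqrt{q(z)}\ge1-z$, we have $\int_0^1q\ge1/3$. So there is a number
$b\in[0,0.725]$ for which $q_b(z)=(1-(1-b)z)^2$ has the same integral as $q$, this
integral being $(1+b+b^2)/3$. The function $\sqrt q-\sqrt{q_b}$ is concave and
vanishes at $0$, so $q-q_b$ is first non-negative and then non-positive. Replacing
$q$ by $q_b$ therefore does not decrease the integral in the statement. For $q_b$
that integral is
\[\frac{1+3b+6b^2}{30}-0.142(1+b+b^2).\]
This is convex in $b$, and it is less than $-0.1086$ at $b=0$ and at $b=0.725$.
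\end{proof}

\begin{lem}\label{bad}
If $f$ is a bad profile, then $f(a)>0$ and $G(f)>0$.
\end{lem}

\begin{proof}
Let $[0,w]$ be the support of $f$. Since $f(h)>0$, we have $w\ge h$. The function
$q(z)=f(wz)/x$ thus has integral $\mu=2/(3xw)\le3/4$, and its second moment is
$\mu/(5w^2)$. Lemma \ref{moment} gives
\[\frac1{5w^2}\le0.426-\frac{0.1086}{\mu}\le0.2812.\]
Hence $w>0.84$ and $f(a)>0$. To prove that $G(f)>0$ we distinguish two cases.

\medskip
(i) \textit{The case $h\ge a$.} Put $p(z)=f(hz)/x$. Then $p(0)=1$, $p(1)>s^2$, and
\[\int_0^\infty p=\frac34,\qquad\int_0^\infty z^2p=\frac{243}{1280}x^2.\]
On $[0,1]$ we have $(1-0.476z)^2\le p(z)\le1$, and so
\[\frac{243}{1280}x^2-0.27\ge\int_0^{0.6}(z^2-0.36)\,dz
+\int_{0.6}^1(z^2-0.36)(1-0.476z)^2\,dz.\]
The first integral is $-0.144$ and the second exceeds $0.0403$. This gives
$x>0.935$. Consequently $v=1-a/h=1-0.9225x$ satisfies $0\le v<0.138$. Let
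\[E(k)=x(s+kv)^2+\frac8{15}\int_0^v(s+kz)^2\,dz,\]
a convex, non-decreasing function of $k\ge0$. We claim that
\begin{equation}\label{claim}
f(a)+0.6\int_a^\infty f\ge E(0.76).
\end{equation}

For $v=0$ this is clear. Otherwise define $k>0$ by $\sqrt{p(1-v)}=s+kv$, and let
$\ell(z)=s+k(1-z)$. By concavity, $\sqrt p\le\ell$ on $[0,1-v]$ and
$\sqrt p\ge\ell$ on $[1-v,1]$. In particular $\ell(0)\ge1$, and
\[m=\int_{1-v}^\infty p-\int_{1-v}^1\ell^2\]
is non-negative. Since $xh=8/9$, the left side of \eqref{claim} equals
$E(k)+\frac8{15}m$. This settles the claim when $k\ge0.76$. Suppose that $k<0.76$.
We have
\[\frac34-m=\int_0^{1-v}p+\int_{1-v}^1\ell^2\le\int_0^1\min(1,\ell^2)=1-\frac\beta k,\]
where $\beta=(1-s)^2(2+s)/3=0.190625\ldots$. As $\beta/0.76>1/4$, it follows that
\[m\ge\frac\beta k-\frac\beta{0.76}\ge0.33\,(0.76-k).\]
On the other hand, $xv=v(1-v)/0.9225<0.129$, and therefore
\[E'(0.76)=2xv(s+0.76v)+\frac8{15}\Big(sv^2+\frac23\cdot0.76\,v^3\Big)<0.17.\]
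Thus $E(0.76)-E(k)\le0.17(0.76-k)\le\frac8{15}m$, which proves \eqref{claim}.

By \eqref{GQ} and \eqref{claim}, $G(f)\ge E(0.76)-Q(x)$. After the substitution
$x=(1-v)/0.9225$, the right side is a cubic polynomial in $v$. Rounding its
coefficients downward gives
\[\begin{aligned}
G(f)&\ge0.0268-0.3804v+1.618v^2-1.072v^3\\
&\ge0.0268-0.3804v+1.47v^2.
\end{aligned}\]
The last polynomial has negative discriminant, so $G(f)>0$.

\medskip
(ii) \textit{The case $h<a$.} Put $q(z)=f(az)/x$, $\gamma=\sqrt{q(1)}$ and
$e=1-h/a>0$. Then $q(1-e)>s^2$. The integral of $q$ over $[0,\infty)$ is
$\mu=3h/(4a)\le3/4$, and its second moment is $\mu/(5a^2)$. By Lemma \ref{moment},
\begin{equation}\label{tail}
\int_1^\infty(z^2-0.426)\,q(z)\,dz\ge0.1086-\frac34\Big(0.426-\frac1{5a^2}\Big)>0.012.
\end{equation}
So $q$ cannot fall too steeply after $z=1-e$. Precisely, we claim that
\begin{equation}\label{slope}
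\gamma>0.506-1.5e.
\end{equation}

Suppose not, and write $r=1.5e$, so that $r\le0.506-\gamma$. By concavity, $\sqrt q$
decreases at a rate of at least $(s-\gamma)/e$ on the part of its support beyond
$1$. Hence $q(1+z)\le\gamma^2(1-z/L)^2$ for $0\le z\le L$, and $q$ vanishes beyond
$1+L$, where
\[L=\frac{\gamma e}{s-\gamma}\le\frac23\gamma\,\frac r{0.018+r}
\le\frac23\gamma\,(0.49+5r)\le\frac{10}3\gamma\,(0.604-\gamma).\]
The second inequality here is equivalent to $(r-0.042)^2\ge0$. Maximizing over
$\gamma$, we find
\[L\le\frac{10}3\cdot\frac{0.604^2}4<0.305,\qquad
\gamma^2L\le\frac{10}3\cdot\frac{27}{256}\cdot0.604^4<0.0468.\]
The integral in \eqref{tail} is then at most
\[\gamma^2L\Big(\frac{0.574}3+\frac L6+\frac{L^2}{30}\Big)<0.0468\cdot0.246<0.012.\]
This contradiction proves \eqref{slope}.

If $x\ge1.3$, then $Q(x)<0$ and so $G(f)>0$. Otherwise $1.08<x<1.3$, because $h<a$.
As $e=1-1/(0.9225x)$, inequality \eqref{slope} gives $\gamma>1.626/x-0.994>0$. Since
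$f(a)=x\gamma^2$, we obtain
\[G(f)>R(x)=\frac{(1.626-0.994x)^2}x+0.43x^3-0.508x-0.2679.\]
The function $R$ is convex for $x>0$, with $R(1.12)>0.0019$ and $|R'(1.12)|<0.01$.
It is therefore positive on $[1.08,1.3]$.
\end{proof}

We are now ready for the main theorem.

\begin{thm}\label{symthm}
Every origin-symmetric convex solid $K\subset\mathbb R^3$ satisfies
\[\varphi_L(K)\ge\tfrac34\varphi_2.\]
In particular, $\varphi_L(K)>\frac9{10}\varphi(B^3)$.
\end{thm}

\begin{proof}
After a linear transformation we may assume that
\[\int_K\langle\mb x,\mb u\rangle^2\,d\mb x=\frac15\vll K\quad\text{for all }\mb u\in S^2,\]
as is the case for $B^3$. The mean of $\|\mb x\|^2$ over $K$ is then $3/5$. Among
sets of a given volume, a centered ball minimizes this mean. Hence
$\kappa=\vll B^3/\vll K$ is at least $1$. For each $\mb u$, the restriction
$f_{\mb u}$ of $\kappa A_{\mb u}/\pi$ to $[0,\infty)$ is a profile.

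If some $f_{\mb u}$ is not bad, then Lemma \ref{layer}, with
$h=8/(9f_{\mb u}(0))$, gives
\[\varphi_L(K)\ge\varphi_2\,\frac{2/3}{hf_{\mb u}(0)}=\frac34\varphi_2.\]
Suppose instead that every $f_{\mb u}$ is bad. By Lemma \ref{bad},
$h_K(\mb u)\ge a$ for all $\mb u$, and so $aB^3\subseteq K$. By Lemma
\ref{archimedes}, the mean of $f_{\mb u}(0)-f_{\mb u}(t)$ over the sphere is
$\kappa t^2$ for $0\le t\le a$. Moreover,
\[\int_a^\infty f_{\mb u}+af_{\mb u}(0)-\frac23
=\int_0^a\big(f_{\mb u}(0)-f_{\mb u}(t)\big)\,dt.\]
The first two brackets in $G(f_{\mb u})$ thus have means $-(\kappa-1)a^2$ and
$(\kappa-1)a^3/3$. By \eqref{busemann}, the third has mean at most $\kappa-1$.
Therefore
\[\int_{S^2}G(f_{\mb u})\,d\sigma(\mb u)\le(\kappa-1)\big(-a^2+0.2a^3+0.43\big)\le0.\]
This contradicts Lemma \ref{bad}, by which the integrand is everywhere positive.

The last assertion follows from Tammela's bound, since
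$\frac34\cdot0.8926>0.669>\frac9{10}\pi/\sqrt{18}$.
\end{proof}

\begin{cor}
Every convex solid $K$ satisfies $\varphi_L(K)\ge\frac3{10}\varphi_2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{symthm} to $K-K$, and use \eqref{diff} and the inequality
$\vll(K-K)\le20\vll K$ of \cite{RS}.
\end{proof}

\section{The General Case}

When the difference body of $K$ is small, Theorem \ref{symthm} and \eqref{diff}
already give a good packing. When it is large, $K$ is lopsided in some direction. We
show that Lemma \ref{double} is efficient in such a direction.

\begin{lem}\label{skew}
Let $A$ be root-concave with support $[0,w]$, and let $V$, $\bar A$, $h_0$ and $h$
be as in \eqref{defs}. If the centroid $c=V^{-1}\int tA(t)\,dt$ is less than
$\frac{12}{35}w$, then $\bar Ah\le\frac9{10}V$.
\end{lem}

\begin{proof}
By \eqref{berwald} we have $\bar Aw/2\le\frac9{10}V$, so it remains to prove that
$\bar Ah_0\le\frac9{10}V$. The non-increasing rearrangement of $A$ on $[0,w]$ is
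again root-concave. It has the same $V$, $\bar A$ and $h_0$, and its centroid is no
larger. We may therefore assume that $A$ is non-increasing. Rescale both axes so
that $h_0=1$ and $\bar A=13/9$, and suppose for a contradiction that
$V<130/81<1.605$.

Write $w=1+L$, $V_1=\int_0^1A$ and $T=\int_1^wA$. We have $A\ge1$ on $[0,1]$. If
$L>0$, then $A(1)=1$, and $(1-z/L)^2\le A(1+z)\le1$ for $0\le z\le L$. In all cases,
\begin{equation}\label{tailbounds}
T\ge\frac L3,\qquad\int_1^wA^2\le T,\qquad\int_1^wtA\ge T+\frac{L^2}{12}.
\end{equation}

Define $b\ge1$ by $V_1=(1+b+b^2)/3$. Then $A_b(t)=(b-(b-1)t)^2$ has the same
integral as $A$ over $[0,1]$. The function $\sqrt A-\sqrt{A_b}$ is concave on
$[0,1]$ and non-negative at $1$, so $A-A_b$ is first non-positive and then
non-negative. Integrating $A-A_b$ against the increasing function $t$, and against
the non-increasing function $A+A_b$, we get
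\begin{equation}\label{headbounds}
\int_0^1tA\ge\frac{V_1}4+\frac{b+2}{12},\qquad
\int_0^1A^2\le\frac{1+b+b^2+b^3+b^4}5.
\end{equation}
Since $\int A^2=\frac{13}9(V_1+T)$, the bounds on $\int A^2$ in \eqref{tailbounds}
and \eqref{headbounds} give
\[\frac49T\le N(b)=\frac{1+b+b^2+b^3+b^4}5-\frac{13}{27}(1+b+b^2).\]
The function $N$ is increasing for $b\ge1$ and $N(1.35)<0$, so $b>1.35$. If
$b\le1.392$, then $T\le\frac94N(1.392)<0.162$. If $b>1.392$, then $V_1>1.443$, and
again $T=V-V_1<0.162$. Hence $L\le3T<0.49$.

The bounds on the first moment in \eqref{tailbounds} and \eqref{headbounds} now give
\[c\ge\frac14+\frac1V\Big(\frac{b+2}{12}+\frac34T+\frac{L^2}{12}\Big)
\ge\frac14+\frac{0.279+L/4+L^2/12}{1.605}.\]
The difference between the right side and $\frac{12}{35}(1+L)$ is decreasing for
$0\le L\le0.49$, and it exceeds $0.001$ at $L=0.49$. Thus $c>\frac{12}{35}w$,
contrary to the hypothesis.
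\end{proof}

\begin{thm}\label{genthm}
Every convex solid $K\subset\mathbb R^3$ satisfies
\[\varphi(K)\ge\tfrac49\varphi_2.\]
The bound is achieved by a periodic packing that uses only translates of $K$ and $-K$.
\end{thm}

\begin{proof}
If $\vll(K-K)\le\frac{27}2\vll K$, then \eqref{diff} and Theorem \ref{symthm} give
\[\varphi_L(K)\ge\frac{16}{27}\cdot\frac34\varphi_2=\frac49\varphi_2.\]
Suppose that $\vll(K-K)>\frac{27}2\vll K$, and place the centroid of $K$ at the
origin. In terms of mixed volumes \cite{Schneider},
\[\vll(K-K)=2\vll K+6V(K,K,-K).\]
If $-K\subseteq\frac{23}{12}K$, then by monotonicity the right side would be at most
$\frac{27}2\vll K$. Hence there is a direction $\mb u$ with
$h_K(\mb u)>\frac{23}{12}h_K(-\mb u)$. The section function $A_{\mb u}$ has support
$[-h_K(-\mb u),h_K(\mb u)]$ and centroid $0$. After a translation it therefore
satisfies the hypothesis of Lemma \ref{skew}. The packing of Lemma \ref{double}
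then fills at least the fraction $\frac25\cdot\frac{10}9\varphi_2=\frac49\varphi_2$
of space.
\end{proof}

\begin{rmk}
With the value $\varphi_2=0.902414\ldots$ from \cite{Xue}, the lowest optimal
packing fraction among origin-symmetric solids lies between $0.6768$ and $0.7405$,
whether or not the packings are required to be lattice packings. Among all convex
solids, the infimum of $\varphi$ lies between $0.4010$ and $0.7405$. Ulam's
conjecture asserts that in each case the correct value is $\pi/\sqrt{18}$.
\end{rmk}

\begin{rmk}
Applied to the ball itself, Lemma \ref{layer} gives only $0.782\ldots\varphi_2$,
which is less than $0.71$. So no choice of direction can improve the factor $3/4$ in
Theorem \ref{symthm} by much. The main remaining loss is in the covering step. We
treat a section as an obstruction once its area reaches the determinant of the
layer, whereas a disk needs $2\pi/\sqrt{27}=1.209\ldots$ times that area to cover
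the plane. A proof of the conjecture along these lines would have to control the
shapes of the sections as well as their areas.
\end{rmk}

\end{document}
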